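\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Th}{th}
\DeclareMathOperator{\SpecN}{Spec_N}
\DeclareMathOperator{\ESpec}{ESpec_R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{quest*}{Question}
\numberwithin{equation}{section}

\title{The Nielsen spectrum and the fixed point property of products with an aspherical factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

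\begin{document}
\maketitle

\begin{abstract}
We show that Kuratowski's product problem has a positive answer for compact manifolds as soon as one factor is aspherical: if both factors have the fixed point property, then so does their product. This follows from a formula for the fixed-point indices of an arbitrary self-map of \(X\times Y\) in terms of one self-map of \(X\) and one of \(Y\), valid when \(X\) is aspherical and \(Y\) has finite first homology. We also prove that the set of Nielsen numbers of all self-maps is multiplicative for products of compact aspherical polyhedra, and that the set of Reidemeister numbers of all endomorphisms is multiplicative for direct products of finitely generated groups of finite cohomological dimension.
\end{abstract}

\section{Introduction}
Two elements \(x,y\) of a group \(G\) are \emph{\(\varphi\)-conjugate}, for \(\varphi\in\End(G)\), when \(x=zy\varphi(z)^{-1}\) for some \(z\in G\). The \emph{Reidemeister number} \(R(\varphi)\) counts the resulting classes. Its values on \(\Aut(G)\) form the \emph{Reidemeister spectrum} of \(G\), and its values on \(\End(G)\) form the \emph{extended Reidemeister spectrum} \(\ESpec(G)\). A self-map \(f\) of a polyhedron \(X\) (always compact and connected) has one fixed-point class for each \(f_*\)-conjugacy class in \(\pi_1(X)\), and each class carries an integer index. The number of classes with non-zero index is the \emph{Nielsen number} \(N(f)\), a lower bound for the number of fixed points. We call
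\[
\SpecN(X)=\{N(f)\mid f\colon X\to X\}
\]
the \emph{Nielsen spectrum} of \(X\).

Two questions about products lead to this article. The first is algebraic. P.\ Senden asked how the Reidemeister spectrum of \(G\times H\) depends on the spectra of \(G\) and \(H\). He answered this for directly indecomposable centreless groups \cite{Senden21}, and for finitely generated torsion-free nilpotent groups with directly indecomposable rational Malcev completion \cite{Senden22}. One aim of the latter paper was to determine Nielsen numbers on products of manifolds. J.\ Der\'e and K.\ Vandermeersch \cite{DV} recently extended it to monomorphisms of products of virtually solvable minimax groups, again under an indecomposability assumption. Q.\ Zhang and S.\ Ye \cite{YZ} studied the indices of homotopy equivalences of products of aspherical polyhedra with centreless indecomposable fundamental groups. These results concern injective endomorphisms, which are shown to permute the factors up to central terms. A general endomorphism has no such form.

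The second question is topological and much older. A space has the \emph{fixed point property} if each of its self-maps has a fixed point.

\begin{quest*}[K.\ Kuratowski \cite{Kur}, 1930]
If two compact locally connected spaces have the fixed point property, does their product have it?
\end{quest*}

In general it does not. W.\ Lopez \cite{Lopez} found a counterexample among polyhedra, G.\ Bredon \cite{Bredon} among polyhedra all of whose self-maps have non-zero Lefschetz number, and S.\ Husseini \cite{Husseini} among closed manifolds. The positive results for manifolds that we know of come from computing Lefschetz numbers in special cohomology rings, such as those of projective spaces; see \cite{Brown82,Fadell,KwasikSun}. A compact manifold has the fixed point property precisely when \(0\) is missing from its Nielsen spectrum. Kuratowski's question for manifolds is therefore a question about the spectrum of a product, but it involves all self-maps and not only the invertible ones.

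We answer the second question when one factor is aspherical, and the first for all self-maps and all endomorphisms. No indecomposability or centre condition is needed. Below, \(\mathcal A\cdot\mathcal B\) denotes the set of products \(ab\) with \(a\in\mathcal A\) and \(b\in\mathcal B\).

\begin{theorem*}\leavevmode
\begin{enumerate}[1)]
\item Let \(X\) and \(Y\) be compact connected manifolds with the fixed point property. If \(X\) is aspherical, then \(X\times Y\) has the fixed point property.
\item Let \(X\) be an aspherical polyhedron and \(Y\) a polyhedron with torsion-free fundamental group. Then \(\SpecN(X\times Y)=\SpecN(X)\cdot\SpecN(Y)\).
\item Let \(G\) and \(H\) be finitely generated groups of finite cohomological dimension. Then \(\ESpec(G\times H)=\ESpec(G)\cdot\ESpec(H)\).
\end{enumerate}
\end{theorem*}

In particular, no aspherical manifold with the fixed point property loses it on squaring. The question whether a closed manifold can do so is discussed in \cite{Brown82,KwasikSun}.

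The model for the proof is the identity
\[
\det\begin{pmatrix}1-\alpha&-\beta\\-\gamma&1-\delta\end{pmatrix}
=\det(1-\alpha)\,\det\bigl(1-\delta-\gamma(1-\alpha)^{-1}\beta\bigr).
\]
M.\ Brescia \cite{Brescia} used Schur complements of this kind to decide when an endomorphism of a direct product is invertible. In our setting, a dimension argument shows that the series \(\beta+\alpha\beta+\alpha^2\beta+\cdots\) terminates, so the Schur complement is realised by a self-map of \(Y\). This settles the algebra.

Comparing indices is harder. The map need not preserve either projection, so the product formulas for fibre maps \cite[Chapter~IV]{Jiang83} do not apply. The fixed points of the first coordinate form a family over \(Y\), whose higher invariants could contribute to the indices. These invariants go back to A.\ Dold's transfer \cite{Dold76} and to the parametrised traces of R.\ Geoghegan and A.\ Nicas \cite{GN}. We prove that they vanish modulo all large primes. For this we apply Smith theory to Fuller's cyclic power construction (see \cite{MP}), as is commonly done to prove congruences for the indices of iterates.

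Section 2 collects the preliminaries on groups, indices, commuting subgroups and cyclic actions. Section 3 proves the product formula and derives the three statements above. Section 4 gives examples, shows that the hypotheses are needed, and treats Jiang's bounded index property.

\section{Preliminaries}
\subsection{Reidemeister numbers}\label{sec:alg}
As in \cite{Senden22}, we write an endomorphism of \(G\times H\) as a matrix:
\[
\Phi=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},\qquad
\Phi(u,v)=(\alpha(u)\beta(v),\gamma(u)\delta(v)).
\]
Here \(\im\alpha\) commutes with \(\im\beta\), and \(\im\gamma\) commutes with \(\im\delta\). The sum of two homomorphisms with commuting images is their pointwise product, and \(0\) is the trivial homomorphism.

The subgroup \(\alpha^i\beta(H)\) commutes with \(\alpha^{i+1}(G)\). Hence the subgroups \(\alpha^i\beta(H)\), \(i\ge0\), commute pairwise. When \(\alpha^d\beta=0\) for some \(d\ge1\), we put
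\begin{gather*}
B=\beta+\alpha\beta+\cdots+\alpha^{d-1}\beta,\qquad S=\delta+\gamma B,\\
K=\Fix(\alpha),\qquad \Gamma=\{(u,v)\in G\times H\mid u=\alpha(u)\beta(v)\}.
\end{gather*}
Then \(\alpha^dB=0\), the group \(\alpha^d(G)\) commutes with \(\im B\), and \(\gamma\alpha^d(G)\) commutes with \(\im S\). Since \(K\le\alpha^d(G)\), right multiplication by elements of \(\gamma(K)\) permutes the \(S\)-conjugacy classes. We refer to the orbits as \emph{\(K\)-orbits}.

\begin{lemma}\label{lem:elim}
Suppose that \(\alpha^d\beta=0\).
\begin{enumerate}[1)]
\item We have \(\Gamma=\{(kB(v),v)\mid k\in K,\ v\in H\}\).
\item The \(\Phi\)-conjugacy class of \((1,h)\) projects onto the \(\alpha\)-conjugacy class of \(1\). Two elements \((1,h)\) and \((1,h')\) are \(\Phi\)-conjugate if and only if the \(S\)-conjugacy classes of \(h\) and \(h'\) lie in one \(K\)-orbit.
\item If \(S^m\gamma\alpha^d=0\) for some \(m\), then every \(K\)-orbit consists of a single class.
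\end{enumerate}
\end{lemma}
\begin{proof}
As \(\alpha B+\beta=B\), the subgroup \(\Gamma\) contains every \((B(v),v)\). Its intersection with \(G\times1\) is \(K\times1\), which gives the first item.

Twisted conjugation by \((u,v)\) sends \((1,h)\) to
\[
\bigl(u\beta(v)^{-1}\alpha(u)^{-1},\ vh\delta(v)^{-1}\gamma(u)^{-1}\bigr).
\]
The first coordinate remains \(1\) exactly when \((u,v)\in\Gamma\). Since \(G\times H=(G\times1)\Gamma\), the first coordinates that occur form the \(\alpha\)-conjugacy class of \(1\). For \((u,v)=(kB(v),v)\), the second coordinate is \(vhS(v)^{-1}\gamma(k)^{-1}\). This proves the second item.

Finally, every \(h\) is \(S\)-conjugate to \(S(h)\). Under the last hypothesis, \(S^m(h\gamma(k))=S^m(h)\) for \(k\in K\), so \(h\gamma(k)\) is \(S\)-conjugate to \(h\).
\end{proof}

Other first coordinates are reached by twisting. For \(g\in G\), let \(\Phi_g\) be \(\Phi\) followed by conjugation by \((g,1)\). Its entries are \(\alpha_g=g\alpha g^{-1}\), \(\beta_g=g\beta g^{-1}\), \(\gamma\) and \(\delta\). Right multiplication by \((g,1)\) carries \(\Phi_g\)-conjugacy classes to \(\Phi\)-conjugacy classes. In the same way, composing any endomorphism with an inner automorphism does not change its Reidemeister number.

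\subsection{Nielsen numbers}\label{sec:nielsen}
Our reference is \cite{Jiang83}. Let \(f\) be a self-map of a polyhedron \(X\) with fundamental group \(G\), and choose a lift \(\wt f\) to the universal cover. Then \(\wt f(ux)=\alpha(u)\wt f(x)\) for some \(\alpha\in\End(G)\). The \(\alpha\)-conjugacy class of \(g\) labels a fixed-point class, namely the projection of \(\Fix(g\wt f)\). Empty classes are allowed, and classes with different labels are regarded as different. The indices add up to the Lefschetz number \(L(f)\), and they are invariant under lifted homotopies.

We use the standard formulas \(N(f\times f')=N(f)N(f')\) and \(N(f\circ f')=N(f'\circ f)\), and their analogues for Reidemeister numbers. In the second formula, \(f\) and \(f'\) may be maps in opposite directions between two compact ANRs. Thus \(\SpecN\) depends only on the homotopy type.

\begin{lemma}\label{lem:circle}
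If a polyhedron \(X\) has infinite first homology, then \(\SpecN(X)=\Z_{\ge0}\). If a finitely generated group \(G\) has infinite abelianisation, then \(\ESpec(G)=\Z_{>0}\cup\{\infty\}\).
\end{lemma}
\begin{proof}
The circle is a homotopy retract of \(X\), and \(\Z\) is a retract of \(G\). By commutativity, the spectra contain those of the circle and of \(\Z\). A circle map of degree \(n\) has Nielsen number \(|1-n|\). Multiplication by \(n\) on \(\Z\) has Reidemeister number \(|1-n|\) if \(n\ne1\), and \(\infty\) otherwise.
\end{proof}

We compute indices with Thom classes, following \cite{Dold65}. Let \(\phi\colon E\to\R^a\) be a map and \(Z\) an open and closed subset of \(\phi^{-1}(0)\). Pull back the generator of \(H^a(\R^a,\R^a\setminus0)\) to a neighbourhood of \(Z\) containing no other zeros, and apply excision. This gives a class
\[
\Th(\phi,Z)\in H^a(E,E\setminus Z).
\]
On an oriented manifold \(E\), we write \(\int_E\) for the evaluation of compactly supported classes on the fundamental class.

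Embed \(X\) in \(\R^a\) with an open regular neighbourhood \(U\), and extend \(f\) to \(U\) by a retraction onto \(X\). The index of a fixed-point class \(c\) is then
\[
\ind(f,c)=\int_U\Th(x-f(x),c).
\]
It can equally be computed in any cover of \(U\) to which \(c\) lifts homeomorphically.

\subsection{Commuting subgroups}
For a map \(A\) of two variables, we write \(A_y=A(\cdot,y)\).

\begin{lemma}\label{lem:nil}
Let \(T\) be a connected CW complex of dimension at most \(d\) with torsion-free fundamental group \(G\). Let \(W\) be a polyhedron with fundamental group \(H\). Let \(A\colon T\times W\to T\) be a map with a lift satisfying
\[
\wt A(ux,vy)=\alpha(u)\beta(v)\wt A(x,y).
\]
If \(\im\beta\) has finite abelianisation, then \(\alpha^d\beta=0\).
\end{lemma}
\begin{proof}
Suppose not. Then the pairwise commuting groups \(P_i=\alpha^i\beta(H)\), \(0\le i\le d\), are non-trivial and torsion-free, and they have finite abelianisation. Each \(Q_i=P_i/Z(P_i)\) is infinite: otherwise \([P_i,P_i]\) would be finite by Schur's theorem, and hence so would \(P_i\). Put \(P=P_0\cdots P_d\). The group \(P_i\) meets the product of the other factors in a central subgroup. So \(P_i\to Q_i\) extends to a homomorphism \(P\to Q_i\) that kills the other factors.

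Fix \(x_0\in\wt T\) and define \(\Psi\colon\wt W^{d+1}\to\wt T\) by
\[
\Psi(y_0,\ldots,y_d)=\wt A_{y_0}\circ\cdots\circ\wt A_{y_d}(x_0).
\]
This map is equivariant for \((v_0,\ldots,v_d)\mapsto\prod_i\alpha^i\beta(v_i)\). Choose a finite symmetric generating set of \(H\), and give each \(Q_i\) the induced word length. Join a base point of \(\wt W\) by paths to its translates under the generators, and let \(J\) be the union of these paths. The set \(J'=\Psi(J^{d+1})\) is compact, so
\[
\Sigma=\{u\in G\mid uJ'\cap J'\ne\emptyset\}
\]
is finite.

Let \(\ell\) be a positive integer. For each \(i\), choose a word of length \(\ell\) whose image in \(Q_i\) has length \(\ell\), and let \(v_i(n)\in H\) be its prefix of length \(n\). The word traces a path \(\rho_i\colon[0,\ell]\to\wt W\) with \(\rho_i(r)\in v_i(\lfloor r\rfloor)J\).

The map \(\Psi\circ(\rho_0\times\cdots\times\rho_d)\) sends the cube \([0,\ell]^{d+1}\) into a finite complex of dimension at most \(d\). Some fibre of it therefore meets two opposite faces. Indeed, the target has arbitrarily fine closed covers of multiplicity at most \(d+1\); apply Lebesgue's covering theorem \cite[Chapter~IV]{HW} to their preimages and pass to a limit.

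So there are points \(r,r'\) of the cube with the same image, and an index \(i\) with \(r_i=0\) and \(r'_i=\ell\). The element
\[
\prod_{j=0}^d\alpha^j\beta\bigl(v_j(\lfloor r_j\rfloor)^{-1}v_j(\lfloor r'_j\rfloor)\bigr)
\]
lies in \(\Sigma\cap P\), and its image in \(Q_i\) has length \(\ell\). This is impossible for large \(\ell\), since \(\Sigma\) is finite and independent of \(\ell\).
\end{proof}

\subsection{Actions of cyclic groups}
Let \(C\) be a cyclic group of odd prime order \(p\). In this subsection, cohomology has coefficients in \(\Fp\), and \(H_C^*\) is Borel equivariant cohomology. Let \(t\in H^2(BC)\) be the Euler class of the rotation action of \(C\) on the plane. It is not a zero divisor in \(H^*(BC)\).

\begin{lemma}\label{lem:extend}
Let \(L\) be a finite-dimensional \(C\)-CW complex with \(H^j(L)=0\) for \(j>d\), and let \(\eta\in H^k(L^C)\). Then there are a class \(\wt\eta\in H^j_C(L)\) with \(j\le d+1\) and integers \(r,r'\ge0\) such that
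\[
t^{r'}\,\wt\eta|_{L^C}=t^r\eta.
\]
\end{lemma}
\begin{proof}
The action is free outside \(L^C\), so \(H^j_C(L,L^C)=0\) for \(j>\dim L\). Hence \(t^r\eta\) extends to \(L\) for large \(r\). It remains to divide the extension by \(t\) sufficiently often. Consider the Gysin sequence
\[
H_C^{j-2}(L)\xrightarrow{\ t\ }H_C^{j}(L)\longrightarrow H^{j}(L\times_CS^1).
\]
The space \(L\times_CS^1\) fibres over a circle with fibre \(L\), so the last group vanishes for \(j>d+1\). Every class of degree greater than \(d+1\) is thus divisible by \(t\).
\end{proof}

We also need the integration formula \cite[\S5.3]{AP}. Let \(W\) be an oriented smooth \(C\)-manifold without boundary, let \(Z\subseteq W\) be compact and invariant, and let \(\xi\in H_C^*(W,W\setminus Z)\). Then
\begin{equation}\label{eq:loc}
\int_W\xi=\sum_E\int_E\frac{\xi|_E}{e(\nu_E)}\qquad\text{in }H^*(BC)[t^{-1}].
\end{equation}
The sum runs over the components \(E\) of \(W^C\), and \(e(\nu_E)\) is the equivariant Euler class of the normal bundle. This class is a non-zero multiple of a power of \(t\), plus terms of positive degree in \(H^*(E)\). The formula is usually stated for closed \(W\). The present form follows by doubling a compact invariant neighbourhood of \(Z\).

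\section{Main results}
\subsection{Product formula}
Let \(X\) be an aspherical polyhedron of dimension at most \(d\), where \(d\ge1\), and let \(Y\) be a polyhedron. Write a self-map of \(X\times Y\) as \(F(x,y)=(A(x,y),D(x,y))\). Choose points \(x_0\in X\) and \(y_0\in Y\), and define self-maps of \(X\) and \(Y\) by
\[
f(x)=A(x,y_0),\qquad s(y)=D\bigl(A_y^{\,d}(x_0),y\bigr).
\]
Thus, to obtain \(s(y)\), we iterate the first coordinate \(d\) times with \(y\) frozen and insert the result into the second coordinate. This subsection is devoted to the following result.

\begin{theorem}\label{thm:formula}
Suppose that \(H_1(Y;\Z)\) is finite. For each fixed-point class \(c\) of \(f\), there is a partition \(\Omega_c\) of the set of fixed-point classes of \(s\) such that the following hold.
\begin{enumerate}[1)]
\item The fixed-point classes of \(F\) correspond bijectively to the pairs \((c,\omega)\) with \(\omega\in\Omega_c\).
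\item All classes in a block \(\omega\) have the same index, and
\[
\ind(F,(c,\omega))=\ind(f,c)\sum_{e\in\omega}\ind(s,e).
\]
\item If \(H_1(X;\Z)\) is finite and \(\pi_1(Y)\) is torsion-free, then every block consists of one class.
\end{enumerate}
Consequently, \(L(F)=L(f)L(s)\), and \(N(F)=0\) if and only if \(N(f)N(s)=0\). Under the hypotheses of the third item, \(N(F)=N(f)N(s)\).
\end{theorem}

We first study families of self-maps of \(X\). Put \(G=\pi_1(X)\), and let \(U\subseteq\R^a\) be an open regular neighbourhood of \(X\). Let \(V\) be a connected oriented smooth manifold without boundary, with fundamental group \(H\). Consider a map \(A\colon U\times V\to X\) and a lift with
\[
\wt A(ux,vy)=\alpha(u)\beta(v)\wt A(x,y),\qquad\alpha^d\beta=0.
\]
With \(B\), \(K\) and \(\Gamma\) as in Section~\ref{sec:alg}, put
\[
E=(\wt U\times\wt V)/\Gamma,\qquad Z=\{(x,y)\mid\wt A(x,y)=x\}/\Gamma.
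\]

The solution set of \(A(x,y)=x\) lifts to the disjoint union of the sets \(\{g\wt A(x,y)=x\}\), \(g\in G\), each of which is open and closed in this union. The group \(G\times H\) permutes their labels, and the stabiliser of the label \(1\) is \(\Gamma\). Hence \(Z\) is open and closed in the zero set of the function \(x-A(x,y)\) on \(E\). Moreover, \(Z\) projects homeomorphically onto an open and closed subset of the solution set in \(X\times V\). We put
\[
\tau=\Th(x-A(x,y),Z)\in H^a(E,E\setminus Z).
\]

By Lemma~\ref{lem:elim}, the projection \(q\colon E\to V\) is a bundle with fibre \(\wt U/K\). Its restriction to \(Z\) is proper. Fix \(\wt y_0\in\wt V\) and let \(\psi=\wt A_{\wt y_0}^{\,d}\colon\wt U\to\wt X\), so that \(\psi(ux)=\alpha^d(u)\psi(x)\). Since \(\alpha^d(kB(v))=k\), the map \((x,y)\mapsto\psi(x)\) induces
\[
\pi\colon E\to\wt X/K.
\]
On each fibre of \(q\), this is a map of aspherical spaces inducing the identity of \(K\), and hence a homotopy equivalence.

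The next proposition is the main step of the proof.

\begin{prop}\label{prop:vanish}
Suppose that \(V\) is closed, of dimension \(k\ge1\). Let \(p>d+1\) be a prime. Then, for every \(\eta\in H^k(\wt X/K;\Fp)\),
\[
\int_E\tau\cup\pi^*\eta=0.
\]
\end{prop}
\begin{proof}
We use coefficients in \(\Fp\). The cyclic group \(C\) of order \(p\) acts on \(p\)-fold products by shifting the coordinates. Let \(\rho\) be its generator, and read indices modulo \(p\).

\emph{Step 1: the cyclic power.} Define shift-invariant groups
\begin{align*}
\Gamma_p&=\{((u_i),(v_i))\in G^p\times H^p\mid u_{i+1}=\alpha(u_i)\beta(v_i)\text{ for all }i\},\\
K_p&=\{(u_i)\in G^p\mid u_{i+1}=\alpha(u_i)\text{ for all }i\}.
\end{align*}
The projection \(\Gamma_p\to H^p\) is onto, since for given \((v_i)\) we may take
\[
u_i=\beta(v_{i-1})\,\alpha\beta(v_{i-2})\cdots\alpha^{d-1}\beta(v_{i-d}).
\]
Applying \(\alpha^d\) to each \(u_i\) gives a homomorphism \(\Gamma_p\to K_p\). On \(K_p\) itself, \(\alpha^d\) acts as a shift and is therefore bijective. Put
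\[
W=(\wt U^p\times\wt V^p)/\Gamma_p,\qquad L=\wt X^p/K_p.
\]
Applying \(\psi\) to each \(\wt U\)-coordinate gives a \(C\)-map \(\Pi\colon W\to L\).

The space \(W\) is an oriented smooth \(C\)-manifold of dimension \(p(a+k)\). After subdivision, \(L\) is a finite-dimensional \(C\)-CW complex. It is aspherical, with fundamental group \(K_p\cong\Fix(\alpha^p)\le G\), so it is homotopy equivalent to a cover of \(X\). Thus \(H^j(L)=0\) for \(j>d\). It is essential that this bound does not depend on \(p\).

\emph{Step 2: the fixed sets.} A point \(w\in\wt U^p\times\wt V^p\) represents a point of \(W^C\) when \(\rho w=\zeta w\) for some \(\zeta\in\Gamma_p\). This \(\zeta\) is a locally constant function of \(w\). The points with \(\zeta=1\) form the diagonal, and its stabiliser in \(\Gamma_p\) is \(\Gamma\). So the diagonal embeds \(E\) as a component of \(W^C\). Likewise, it embeds \(L_0=\wt X/K\) as a component of \(L^C\), and \(\Pi|_E=\pi\). We claim that
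\begin{equation}\label{eq:comp}
W^C\cap\Pi^{-1}(L_0)=E.
\end{equation}

Let \(w=((x_i),(y_i))\) represent a point of the left-hand side. The \(y_i\) lie in one \(H\)-orbit. As \(\Gamma_p\to H^p\) is onto, we can choose \(w\) so that they are all equal. As \(\alpha^d\) maps \(K_p\) onto itself, we can then translate \(w\) by an element of \(K_p\times1\) so that the points \(\psi(x_i)\) are all equal too.

Now \(\rho w=(\kappa,1)w\) for some \(\kappa\in K_p\). Applying \(\psi\) shows that \(\alpha^d(\kappa)\) fixes a point of \(\wt X^p\). Therefore \(\alpha^d(\kappa)=1\), and so \(\kappa=1\). Hence \(w\) is diagonal, which proves \eqref{eq:comp}.

\emph{Step 3: localisation.} Consider the \(C\)-map
\[
\phi\colon W\to(\R^a)^p,\qquad\phi=\bigl(x_{i+1}-A(x_i,y_i)\bigr)_i,
\]
and the invariant set \(Z_p=\{x_{i+1}=\wt A(x_i,y_i)\text{ for all }i\}/\Gamma_p\). Just as for \(Z\), this set is open and closed in \(\phi^{-1}(0)\). It is also homeomorphic to a closed subset of \(X^p\times V^p\), and hence compact. Pulling back the equivariant Thom class of \((\R^a)^p\) gives
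\[
\tau_p\in H_C^{pa}(W,W\setminus Z_p).
\]
We have \(Z_p\cap E=Z\), and \(\phi|_E\) is \(x-A(x,y)\) followed by the diagonal embedding of \(\R^a\). The complement of the diagonal in \((\R^a)^p\) is a representation without non-zero fixed vectors. Its Euler class is \(\lambda t^n\), where \(\lambda\in\Fp^\times\) and \(n=a(p-1)/2\). Consequently \(\tau_p|_E=\lambda t^n\tau\).

Regard \(\eta\) as a class on \(L^C\) that vanishes outside \(L_0\), and take \(\wt\eta\), \(r\) and \(r'\) from Lemma~\ref{lem:extend}. The class \(\xi=\tau_p\cup\Pi^*\wt\eta\) has degree at most
\[
pa+d+1<p(a+k)=\dim W,
\]
so \(\int_W\xi=0\). By \eqref{eq:comp}, the class \(t^{r'}\xi\) vanishes on every component of \(W^C\) other than \(E\). Formula \eqref{eq:loc} therefore gives
\[
0=\lambda t^{n+r}\int_E\frac{\tau\cup\pi^*\eta}{e(\nu_E)}.
\]
The class \(\tau\cup\pi^*\eta\) already has degree \(a+k=\dim E\). So only the leading term of \(e(\nu_E)^{-1}\) contributes, and that term is a unit of \(H^*(BC)[t^{-1}]\). The result follows.
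\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let \(V\subseteq\R^b\) be an open regular neighbourhood of \(Y\), and put \(H=\pi_1(Y)\). Extend \(A\) and \(D\) to \(U\times V\) using retractions onto \(X\) and \(Y\).

\emph{Step 1: the classes.} Fix a class \(c\) of \(f\), and choose lifts \(\wt A\) and \(\wt D\) such that \(c\) has label \(1\) for the lift \(\wt A_{\wt y_0}\) of \(f\). These lifts determine an endomorphism \(\Phi\) of \(G\times H\) with entries \(\alpha,\beta,\gamma,\delta\). The group \(G\) is torsion-free, so \(\alpha^d\beta=0\) by Lemma~\ref{lem:nil}. Induction on the number of iterations gives
\begin{equation}\label{eq:iter}
\wt A_{vy}^{\,d}(ux)=\alpha^d(u)B(v)\,\wt A_y^{\,d}(x).
\end{equation}
Choose \(\wt x_0\) above \(x_0\), and put
\[
\mu(y)=\wt A_y^{\,d}(\wt x_0),\qquad\wt s(y)=\wt D(\mu(y),y).
\]
Then \(\mu(vy)=B(v)\mu(y)\), and \(\wt s\) is a lift of \(s\) with \(\wt s(vy)=S(v)\wt s(y)\). The lifts depend on \(c\), but the map \(s\) does not.

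Let \(\Omega_c\) be the partition of the classes of \(s\) into \(K\)-orbits. By Lemma~\ref{lem:elim}, its blocks correspond to the classes of \(F\) whose labels project onto the label of \(c\). The same argument applies to every \(c\), and proves the first item. We also write \(\omega\) for the subset of \(H\) formed by the labels in a block \(\omega\).

\emph{Step 2: indices as integrals.} Form \(E\), \(Z\), \(\tau\), \(q\) and \(\pi\) for the lift \(\wt A\). The set
\[
\Delta_\omega=\{(x,y)\mid h\wt D(x,y)=y\text{ for some }h\in\omega\}/\Gamma
\]
is open and closed in the zero set of \(y-D(x,y)\) on \(E\), and it lies in \(q^{-1}(Y)\). Put \(E'=q^{-1}(V\setminus Y)\). The class \(\Th(y-D(x,y),\Delta_\omega)\) then gives an integral class \(\theta\in H^b(E,E')\). The set \(Z\cap\Delta_\omega\) projects homeomorphically onto the fixed-point class \((c,\omega)\), so
\begin{equation}\label{eq:indF}
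\ind(F,(c,\omega))=\int_E\tau\cup\theta.
\end{equation}

The map \(y\mapsto(\mu(y),y)\) induces a section \(\sigma\colon V\to E\). The set \(\sigma^{-1}(\Delta_\omega)\) is the union of the classes of \(s\) in \(\omega\), so
\begin{equation}\label{eq:inds}
\sum_{e\in\omega}\ind(s,e)=\int_V\sigma^*\theta.
\end{equation}
Since \(\alpha^dB=0\), the map \(\pi\circ\sigma\) lifts to \(\wt X\) and is null-homotopic.

\emph{Step 3: comparing the integrals.} As \(Z\) is proper over \(V\), there is an integration along the fibre
\[
q_!\colon H^{a+k}(E,E\setminus Z)\to H^k(V).
\]
It commutes with pull-back along maps into \(V\), and
\[
\int_E\xi\cup q^*w=\int_Vq_!(\xi)\cup w
\]
for \(w\in H^*(V,V\setminus Y)\). Restricting to the fibre over \(y_0\) shows that \(q_!\tau=\ind(f,c)\).

By Thom's theorem \cite{Thom}, every integral homology class of \(V\) has a non-zero multiple represented by a closed oriented smooth manifold. Since \(H_*(V;\Z)\) is finitely generated, for all large primes \(p\) the space \(H_*(V;\Fp)\) is spanned by classes \(j_*[M]\), where \(j\colon M\to V\) and \(M\) is closed, connected, oriented and smooth. Fix such a prime \(p>d+1\).

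Pulling back \(E\), \(\tau\) and \(\pi\) along \(j\) gives the corresponding objects for the family \(A(x,j(\cdot))\) over \(M\). Proposition~\ref{prop:vanish} thus shows that \(q_!(\tau\cup\pi^*\eta)\) vanishes on \(j_*[M]\) whenever \(\deg\eta=\dim M\ge1\). Hence
\begin{equation}\label{eq:transfer}
q_!(\tau\cup\pi^*\eta)=0\qquad\text{for all }\eta\in H^k(\wt X/K;\Fp),\ k\ge1.
\end{equation}

The map \((\pi,q)\colon E\to(\wt X/K)\times V\) is a map of bundles over \(V\) and a homotopy equivalence on each fibre. Also, \(H^*(V,V\setminus Y;\Fp)\) is finite-dimensional, by Alexander duality. By the K\"unneth formula, the reduction of \(\theta\) modulo \(p\) is a finite sum
\[
\theta=q^*w_0+\sum_{i\ge1}\pi^*\eta_i\cup q^*w_i,\qquad w_i\in H^*(V,V\setminus Y;\Fp),
\]
in which every \(\eta_i\) has positive degree. As \(\pi\circ\sigma\) is null-homotopic, \(\sigma^*\theta=w_0\). Now \eqref{eq:transfer} gives
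\[
\int_E\tau\cup\theta\equiv\ind(f,c)\int_V\sigma^*\theta\pmod p.
\]
Both sides are integers that do not depend on \(p\), and the congruence holds for all large \(p\). They are therefore equal. With \eqref{eq:indF} and \eqref{eq:inds}, this is the index formula.

\emph{Step 4: the blocks.} Let \(\kappa\in K\). It commutes with \(\im B\), so \(\mu\) and \(\kappa\mu\) are both \(B\)-equivariant maps \(\wt V\to\wt X\). Since \(\wt X\) is contractible, they are equivariantly homotopic. Inserting the homotopy into \(\wt D\) gives a lifted homotopy from \(\wt s\) to \(\gamma(\kappa)\wt s\). Thus the classes of \(s\) labelled by \(h\) and \(h\gamma(\kappa)\) have the same index. This completes the second item.

For the third item, consider the map \(Y\times X\to Y\) given by \((y,x)\mapsto D(A_y^{\,d}(x),y)\). By \eqref{eq:iter}, it has a lift that is equivariant for \((v,u)\mapsto S(v)\,\gamma\alpha^d(u)\). Lemma~\ref{lem:nil}, with \(T=Y\) and \(W=X\), gives \(S^m\gamma\alpha^d=0\) for \(m=\dim Y\). By Lemma~\ref{lem:elim}, all blocks consist of one class.

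Finally, \(s\) has only finitely many classes of non-zero index, and the indices within a block cannot cancel. So \((c,\omega)\) has non-zero index exactly when \(c\) and the members of \(\omega\) do. The statements about \(N(F)\) follow, and summing the indices gives \(L(F)=L(f)L(s)\).
\end{proof}

\subsection{Fixed point property}
\begin{cor}\label{cor:zero}
Let \(X\) and \(Y\) be polyhedra with \(X\) aspherical. If \(0\notin\SpecN(X)\) and \(0\notin\SpecN(Y)\), then \(0\notin\SpecN(X\times Y)\).
\end{cor}
\begin{proof}
By Lemma~\ref{lem:circle}, the group \(H_1(Y;\Z)\) is finite. Apply Theorem~\ref{thm:formula}.
\end{proof}

To pass from Nielsen numbers to fixed points, we use two forms of Wecken's theorem. A self-map \(f\) is homotopic to a map with exactly \(N(f)\) fixed points if the space is a compact connected topological manifold of dimension at least \(3\), with or without boundary \cite{Brown66}. The same holds for a polyhedron that has no local cut points and is not a surface \cite{Jiang80}.

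\begin{theorem}\label{thm:fpp}
Let each of \(X_1,\ldots,X_n,Y\) be a compact connected topological manifold, possibly with boundary, or a polyhedron without local cut points. Suppose that all of them have the fixed point property, and that the \(X_i\) are aspherical. Then \(X_1\times\cdots\times X_n\times Y\) has the fixed point property.
\end{theorem}
\begin{proof}
We claim that no factor has \(0\) in its Nielsen spectrum. This follows from Wecken's theorem, except for manifolds of dimension at most \(2\). Such a manifold is the \(2\)-sphere, retracts onto a circle, or is rationally acyclic. The first two cases do not have the fixed point property. In the third, every self-map has Lefschetz number \(1\). This proves the claim.

Compact topological manifolds have the homotopy type of polyhedra \cite{KS}. Corollary~\ref{cor:zero} and induction on \(n\) now show that every self-map of the product has non-zero Nielsen number. It therefore has a fixed point.
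\end{proof}

\subsection{Nielsen and Reidemeister spectra}
\begin{theorem}\label{thm:specN}
Let \(X\) be an aspherical polyhedron and \(Y\) a polyhedron with torsion-free fundamental group. Then
\[
\SpecN(X\times Y)=\SpecN(X)\cdot\SpecN(Y).
\]
\end{theorem}
\begin{proof}
Product maps give the inclusion \(\supseteq\). Constant maps show that every Nielsen spectrum contains \(1\). So if one factor has infinite first homology, both sides equal \(\Z_{\ge0}\) by Lemma~\ref{lem:circle}. Otherwise, Theorem~\ref{thm:formula} gives \(N(F)=N(f)N(s)\) for every self-map \(F\).
\end{proof}

The algebraic counterpart does not need Proposition~\ref{prop:vanish}. We use the convention that a product of Reidemeister numbers is \(\infty\) if one of them is.

\begin{theorem}\label{thm:specR}
Let \(G\) and \(H\) be finitely generated groups of finite cohomological dimension. Then
\[
\ESpec(G\times H)=\ESpec(G)\cdot\ESpec(H).
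\]
If both groups have finite abelianisation, then every \(\Phi\in\End(G\times H)\) satisfies \(\alpha^d\beta=0\) for some \(d\), and
\[
R(\Phi)=R(\alpha)\,R\bigl(\delta+\gamma\beta+\gamma\alpha\beta+\cdots+\gamma\alpha^{d-1}\beta\bigr).
\]
\end{theorem}
\begin{proof}
As in the previous proof, product endomorphisms and Lemma~\ref{lem:circle} reduce the first statement to the second.

Let \(T\) be a \(K(G,1)\) of finite dimension, at most \(d\). Let \(W\) be a finite wedge of circles whose fundamental group maps onto \(H\). For each \(g\in G\), the pair \((\alpha_g,\beta_g)\) is realised by a lift of a map \(T\times W\to T\), because \(T\) is aspherical. Lemma~\ref{lem:nil} gives \(\alpha_g^d\beta_g=0\), so the homomorphisms \(B_g\) and \(S_g\) of \(\Phi_g\) are defined. The same argument with a finite-dimensional \(K(H,1)\) gives \(S_g^m\gamma\alpha_g^d=0\) for some \(m\). By Lemma~\ref{lem:elim}, there are exactly \(R(S_g)\) classes of \(\Phi\) above the \(\alpha\)-conjugacy class of \(g\).

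It remains to show that \(R(S_g)=R(S)\). The homomorphism \(\alpha_g^i\beta_g\) is the conjugate of \(\alpha^i\beta\) by \(g\alpha(g)\cdots\alpha^i(g)\). For \(j>i\), the element \(\alpha^j(g)\) commutes with \(\alpha^i\beta(H)\). Hence \(B_g=zBz^{-1}\), where \(z=g\alpha(g)\cdots\alpha^{d-1}(g)\). As \(\gamma(z)\) commutes with \(\im\delta\), we get \(S_g=\gamma(z)S\gamma(z)^{-1}\). So \(R(S_g)=R(S)\).
\end{proof}

\section{Examples}
\subsection{Manifolds with the fixed point property}
A fake projective plane \cite{Mumford} is a compact quotient of the complex \(2\)-ball with the rational cohomology ring of \(\mathbb{CP}^2\). It is aspherical. A self-map acting on \(H^2(-;\mathbb Q)\) by \(\lambda\) has Lefschetz number \(1+\lambda+\lambda^2>0\), so these manifolds have the fixed point property. By Theorem~\ref{thm:fpp}, so does the product of any finite number of them with any compact manifold that has the fixed point property. The last factor may have any fundamental group, and it may have self-maps of Lefschetz number \(0\).

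The hypotheses of Theorem~\ref{thm:fpp} are needed. Husseini's example \cite{Husseini} shows that the theorem fails with two non-aspherical factors. Lopez's polyhedron \cite{Lopez}, which has a cut point, has the fixed point property although its product with an interval does not.

\subsection{The product formula}
For a map \(F(x,y)=(g(y),h(x))\), the map \(f\) is constant and \(s=h\circ g\). Theorem~\ref{thm:formula} then recovers the familiar equality \(L(F)=L(h\circ g)\). Both diagonal entries of \(F\) are constant here, so they cannot take the place of \(f\) and \(s\).

The theorem needs \(H_1(Y;\Z)\) to be finite. The self-map of \(S^1\times S^1\) with matrix \(\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)\) has Nielsen number \(1\), whereas \(N(f)=0\).

Blocks with several classes do occur. Let \(X\) be the closed orientable surface of genus \(2\), let \(Y=SO(3)\), and let \(g\colon X\to Y\) be surjective on fundamental groups. Put \(F(x,y)=(x,g(x)y^3)\). Then \(f\) is the identity, with a single essential class of index \(-2\). The map \(s\) has degree \(3\) and two classes, which \(K=\pi_1(X)\) interchanges, so each has index \(-1\). Hence \(F\) has a single essential class, of index \(4\), while \(N(f)N(s)=2\).

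\subsection{The bounded index property}
Following B.\ Jiang \cite{Jiang98}, a polyhedron has the \emph{bounded index property} if there is a common bound for the absolute values of the indices of all fixed-point classes of all its self-maps. Zhang and Ye \cite{YZ} showed that the version for homotopy equivalences passes to products of aspherical polyhedra whose fundamental groups are centreless, indecomposable and pairwise non-isomorphic. For arbitrary self-maps, we obtain the following.

\begin{cor}
Let \(X\) and \(Y\) be aspherical polyhedra with finite first homology. If both have the bounded index property, then so does \(X\times Y\).
\end{cor}
\begin{proof}
By Theorem~\ref{thm:formula}, every index of a self-map of \(X\times Y\) has the form \(\ind(f,c)\ind(s,e)\).
\end{proof}

Some condition on the first homology is necessary: Q.\ Zhang and X.\ Zhao \cite{ZZ} showed that the product of a surface of genus \(2\) with a circle lacks the property, although both factors have it.

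\end{document}
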